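\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\sV}{\mathcal{V}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fF}{\mathfrak{F}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\swapnumbers
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Critical points of the Betti map and multiplicities of torsion values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
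Let $\xi$ be a section of a complex abelian scheme $A\to S$ of relative dimension $g$. Andr\'e, Corvaja and Zannier, and then Gao, gave conditions under which the Betti map of $\xi$ is a submersion somewhere. We study where it is a submersion. Whenever its generic rank is $2g$, we prove that all the torsion loci $\xi^{-1}A[n]$ are reduced of codimension $g$ on a single dense Zariski-open subset of $S$.

Suppose that $A$ is geometrically simple, that $\xi$ is not torsion, and that $(A,\xi)$ has $e\ge g$ moduli. If $e\geq 2g$, the Betti map is a submersion at every point of a dense Zariski-open set, and the bound $2g$ is optimal for every $g\ge2$. The torsion loci are also smooth on a fixed dense Zariski-open set if $e=g$, or if the modular image of $(A,\xi)$ is not defined over $\Qb$. In the remaining cases we obtain smoothness up to $O(N^\varepsilon)$ points of order at most $N$ in the modular image.
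\end{abstract}
\maketitle
\tableofcontents

\section{Introduction I: motivation.}

\subsection{} Let $S$ be a smooth irreducible complex variety of dimension $d$, let $A\to S$ be an abelian scheme of relative dimension $g\ge1$, and let $\xi$ be a section. The \emph{torsion loci}
\[ S[n]:=\xi^{-1}A[n],\qquad n\ge1, \]
are closed subschemes of $S$, locally defined by $g$ equations. Their points are the \emph{torsion values} of $\xi$. Two questions arise.

\smallskip\noindent (A) Are the torsion values dense?

\smallskip\noindent (B) Do they occur with multiplicities? More precisely, can one remove a proper closed subset from $S$, \emph{the same for all $n$}, so that every $S[n]$ becomes reduced, or even smooth, of codimension $g$?

\subsection{} Both questions concern the \emph{Betti map} $\beta:\tilde S\to\R^{2g}$, which gives the real coordinates of a logarithm of $\xi$ in a basis of periods. The torsion values are the points where $\beta$ is rational.

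Question (A) is settled. The main theorem of Andr\'e, Corvaja and Zannier, obtained with Gao \cite[\S2.3]{ACZ}, says that $\beta$ has generic rank $2g$, so that torsion values are dense, if $\xi$ is not torsion, the geometric generic fibre of $A$ has endomorphism ring $\Z$, and $A$ has at least $g$ moduli. Gao \cite{G} then computed the generic rank in general. Gao and Habegger \cite[Th.~1.3]{GH} proved that, when $\Z\xi$ is Zariski-dense in $A$, the torsion values are Zariski-dense only if this rank is $2g$. Related results now exist for normal functions \cite{GZ} and semi-abelian schemes \cite{ND}.

These theorems give a submersion outside a proper \emph{real-analytic} subset of $S$. That subset can be Zariski-dense (Theorem \ref{D}), and the theorems do not say whether it contains torsion values.

\subsection{} The earlier work that we know on (B) concerns curves.

\smallskip (i) For $g=d=1$, a non-torsion section has finitely many multiple torsion values. This was proved by Corvaja, Demeio, Masser and Zannier \cite{CDMZ}, and independently by Ulmer and Urz\'ua \cite{UU}. It is the model for Theorem \ref{A}.

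\smallskip (ii) Ottolini \cite{O} studied the tangencies between a curve in an abelian scheme and flat subgroup schemes. See also \cite{BCO} for curves in split semi-abelian varieties.

\smallskip (iii) We shall view a tangency as a torsion point on a subvariety of the universal vector extension. Torsion points on curves in additive extensions were studied by Schmidt \cite{Sch} and by Masser and Zannier \cite{MZ}.

\subsection{} In this paper we answer the question of reducedness for all $g$ and $d$. For simple abelian schemes we answer the question of smoothness outside one range of dimensions, where our result is only quantitative.

\section{Introduction II: main results.}

\subsection{Critical points and torsion values} A point of $S$ is \emph{critical} if $d\beta$ has rank $<2g$ there. A point of $S[n]$ is non-critical if and only if $S[n]$ is smooth of codimension $g$ at this point (Lemma \ref{dict}). We write $\rk\beta$ for the generic rank.

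Our statements are insensitive to isogenies and to replacing $S$ by a finite \'etale cover of a dense open subset. We therefore assume that $A$ is principally polarized with level $3$ structure. Then $\xi$ defines a modular map $\mu_\xi:S\to\sX_g$ to the universal abelian scheme. Let $\delta(\xi)$ be the dimension of its image. It is at least the number of moduli of $A$.

For an abelian subscheme $B\subset A$, we write $\dim B$ for its relative dimension and $\xi_{/B}$ for the induced section of $A/B$. We say that $\xi$ \emph{generates} $A$ if $\Z\xi$ is Zariski-dense in $A$.

\subsection{Two general theorems} The first one needs no assumption on $A$.

\begin{thm}\label{A} Assume that $\rk\beta=2g$. There is a dense Zariski-open subset $U\subset S$ such that, for every $n\ge1$, the scheme $U\cap S[n]$ is reduced and of pure codimension $g$. It is non-empty for all large $n$. In particular, if $d=g$, no torsion value in $U$ is critical.
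\end{thm}

By \cite{GH}, if $\xi$ generates $A$ and $\rk\beta<2g$, there is a $U$ which meets no $S[n]$. So the reducedness assertion holds for every generating section.

The second theorem removes all critical points, whether or not they are torsion values.

\begin{thm}\label{B} Assume that $\xi$ generates $A$, and that $\delta(\xi_{/B})\ge2\dim(A/B)$ for every abelian subscheme $B\neq A$. Then the critical points are not Zariski-dense in $S$.
\end{thm}

\subsection{Applications} Our main application strengthens the main theorem of \cite{ACZ}, as well as its extension to simple abelian schemes in \cite{G}.

\begin{thm}\label{C} Assume that the geometric generic fibre of $A$ is simple, that $\xi$ is not torsion, and that $e:=\delta(\xi)\ge g$. There is a dense Zariski-open subset $U\subset S$ such that all the schemes $U\cap S[n]$ are reduced of pure codimension $g$, and such that the following hold.
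\begin{enumerate}
\item If $e\ge2g$, then $\beta$ is a submersion at every point of $U$.
\item If $e=g$, or if the closure of $\mu_\xi(S)$ is not defined over $\Qb$, then $\beta$ is a submersion at every torsion value in $U$.
\item In all cases, for every $\varepsilon>0$, the critical torsion values in $U$ of order at most $N$ lie in $O_\varepsilon(N^\varepsilon)$ fibres of $\mu_\xi$.
\end{enumerate}
\end{thm}

In cases (1) and (2), every $U\cap S[n]$ is smooth. For example, (1) applies to any non-torsion section of the Jacobian of a family of curves of genus $g\geq3$ with maximal variation $3g-3$. By (3), the locus of exact order $n$ is always smooth in $U$ for all $n\le N$ with $O_\varepsilon(N^\varepsilon)$ exceptions.

The bound in (1) cannot be lowered, even under the hypotheses of \cite{ACZ}.

\begin{thm}\label{D} Let $g\ge2$ and $g\le d\le2g-1$. There is a pair $(A,\xi)$ over a base $S$ of dimension $d$ such that $A$ has $d$ moduli and geometric generic endomorphism ring $\Z$, the section $\xi$ is not torsion, and the critical points are Zariski-dense in $S$.
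\end{thm}

Thus Theorem \ref{A} cannot be proved by removing the critical locus. We expect the following.

\begin{conj}\label{conj} If $\rk\beta=2g$, the critical torsion values are not Zariski-dense.
\end{conj}

We do not prove this in full. For simple $A$, the case left open is that in which $g<e<2g$ and the modular image is defined over $\Qb$. Remark \ref{gap} describes the height bound that is missing.

\subsection{} We briefly describe the method. On the universal vector extension $A^\natural$, the Betti map becomes a holomorphic map $b$, whose critical locus $\Sigma$ is algebraic. In \S4 we compute the rank of $b$ on any subvariety of $A^\natural$, extending Gao's formula. Applied to $\Sigma$, this gives Theorem \ref{B}.

In \S\S5--6 we prove a Manin--Mumford theorem for subvarieties of $A^\natural$ and points of bounded height. We follow the strategy of Pila and Zannier \cite{PZ}, with the arithmetic input used by Gao and Habegger \cite{GH}. This gives Theorem \ref{A} over $\Qb$ when $d=g$. Adding constant elliptic factors to $A$ reduces the general case to that one.

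\section{The complex Betti map.}

\subsection{Complex Betti coordinates}\label{cb} Let $A\to Y$ be an abelian scheme over a smooth irreducible variety. Let $V$ be the local system of the $H_1(A_s,\Q)$, with lattice $V_\Z$. Let $\sV$ be the associated algebraic flat bundle, and put $F=\ker(\sV\to\Lie A)$. The universal vector extension is an algebraic group scheme
\[ 0\to F\to A^\natural\to A\to0, \qquad\text{with}\quad A^\natural_s(\C)=V_{s,\C}/V_{s,\Z} \]
(see \cite{MM} and \cite[10.1]{D}). Since $V_{s,\C}=V_{s,\R}\oplus F_s$, each point of $A_s$ has a unique \emph{compact lift} in $V_{s,\R}/V_{s,\Z}$. The torsion points of $A_s^\natural$ are the compact lifts of those of $A_s$, and the orders agree.

A \emph{pair} $(A,y)$ on $Y$ consists of $A$ and an algebraic section $y$ of $A^\natural$. We always write $x$ for the image of $y$ in $A$. A logarithm of $y$, read in a flat basis of $V$, is a holomorphic map
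\[ b:\tilde Y\to V_\C\cong\C^{2g}, \]
which we call the \emph{complex Betti map}. Its generic complex rank is denoted by $\rk b$.

Let $H$ be the variation of mixed Hodge structure of the $1$-motive $[\Z\to A]$, $1\mapsto x$. It is an extension of $\Q(0)$ by $V$, and it is admissible \cite[Lemma 5]{A}. Let $\sH$ be its de Rham realization. A logarithm of $y$ determines a flat section $\lambda$ of $H$ above $1$. The difference
\[ v=\lambda-b \]
is a single-valued algebraic section of $F^0\sH$. Indeed, in the construction of \cite[10.1]{D}, it is the splitting of $\sH\to\mathcal O_Y$ defined by the lift $y$. Therefore \emph{$db=-\nabla v$ is an algebraic map of bundles $T_Y\to\sV$}. It is defined over $\Qb$ if the pair is.

\subsection{Conventions}\label{conv} A \emph{modification} replaces $Y$ by a connected finite \'etale cover of a dense open subset, and $(A,y)$ by an isogenous pair. After a modification, $A$ is principally polarized with level $3$ structure. We then have a modular map $Y\to\sX_g^\natural$, and we let $\delta(y)$ be the dimension of its image, with $\delta(y)=0$ if $g=0$. Up to finite covers, the fibres of this map are the maximal subvarieties on which the pair is constant. So $\delta(y)$ is insensitive to modifications. We write $y_{/B}$ and $b_{/B}$ for the objects induced on $A/B$.

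In the presence of the level structure, every abelian subvariety of the geometric generic fibre comes from an abelian subscheme. There are countably many of these, and a dominant base change creates no new ones. At a very general point $s$, every abelian subvariety of $A_s$ is the fibre of an abelian subscheme, and $x(s)$ generates $A_s$ if $x$ generates $A$.

\subsection{From real to complex critical points} Given $(A,\xi)$ over $S$, put $S^\natural=\xi^*A^\natural$. This affine bundle over $S$ carries a tautological pair, with complex Betti map $b$. Compact lifts define a real-analytic section $\sigma:S\to S^\natural$, and $\beta=b\circ\sigma$. Let
\[ \Sigma=\{p\in S^\natural:\ db(p)\text{ is not surjective}\}. \]
This set is Zariski-closed. Clearly \emph{$\rk b|_Y<2g$ for every subvariety $Y\subset\Sigma$}.

\begin{lemma}\label{dict} The kernel of $d\beta(s)$ is a complex subspace of $T_sS$, and
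\[ \rk d\beta(s)=2\big(\rk db(\sigma(s))-g\big). \]
Hence $s$ is critical if and only if $\sigma(s)\in\Sigma$. A point $s\in S[n]$ is non-critical if and only if $S[n]$ is smooth of codimension $g$ at $s$.
\end{lemma}

\begin{proof} On the tangent space to the fibre of $S^\natural\to S$, the map $db$ is the inclusion $F_s\subset V_\C$. So $db(\sigma(s))$ induces a complex linear map $\kappa:T_sS\to V_\C/F_s$, of rank $\rk db(\sigma(s))-g$. Since $\sigma$ is a section, $\kappa$ is the composite of $d\beta(s)$ with the isomorphism $V_\R\cong V_\C/F_s$. This proves the first assertions.

Near a point $s\in S[n]$, the scheme $S[n]$ is the zero scheme of the class of $b-\beta(s)$ in $\sV/F$. This class is a holomorphic section of $\Lie A$ over $S$. As $b-\beta(s)$ vanishes at $\sigma(s)$, its differential at $s$ is $\kappa$.
\end{proof}

In coordinates, let $Z\in\fH_g$ be the period matrix, and let the row vector $L=\beta_1+\beta_2Z$ be the logarithm of $\xi$. The fibres of $S^\natural\to S$ have a coordinate $\nu\in\C^g$ for which
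\begin{equation}\label{coord} b=(L-\nu Z,\ \nu). \end{equation}
So $\Sigma$ is the locus where the matrix with rows $\partial_iL-\nu\,\partial_iZ$ has rank $<g$. This is the matrix $H_{-\nu}$ of \cite[\S4.3]{ACZ}.

\section{Generic rank of the complex Betti map.}

\subsection{Monodromy} Let $(A,y)$ be a pair on $W$. After a modification, the algebraic monodromy group $G\subset GL(V)\ltimes V$ of $H$ is connected. The next lemma is a form of Manin's theorem of the kernel and of Andr\'e's theorem \cite{A}.

\begin{lemma}\label{mono} The subgroup of translations $G\cap V$ is the homology $V_B$ of an abelian subscheme $B$. A non-zero multiple of $x_{/B}$ is a constant section of the fixed part of $A/B$. Consequently
\[ b_{/B}=c+u, \]
where $c$ is a real constant and $u$ is an algebraic section of the bundle $F$ of $A/B$.
\end{lemma}

\begin{proof} By \cite[Th.~1]{A}, $G$ is normal in the Mumford--Tate group of a very general fibre of $H$. So $G\cap V$ is a sub-Hodge structure there. It is stable under monodromy, hence of the form $V_B$.

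The group $G/V_B$ is the connected monodromy group of $V$, which is semisimple. It acts on $H/V_B$, which therefore has an invariant vector above $1$. By the theorem of the fixed part \cite[4.19]{SZ}, the invariants of $H/V_B$ form a constant mixed Hodge structure. It is an extension of $\Q(0)$ by the homology of the fixed part of $A/B$. So some $mx_{/B}$, with $m\neq0$, is a constant section of that fixed part.

The compact lift of a constant section is algebraic and has constant real Betti coordinates. It differs from $my_{/B}$ by an algebraic section of $F$.
\end{proof}

\subsection{Functional transcendence} Fix a fibre $H_0$ of $H_\C$. In the bundle of isomorphisms $\sH_w\to H_0$, flat transport defines a leaf. Its Zariski closure $P$ is a $G(\C)$-torsor over $W$. We use the Ax--Schanuel theorem of Bakker and Tsimerman \cite[\S1.2]{BT} (see also \cite[Th.~A]{BCFN}), in the following form.

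\smallskip\noindent\emph{Let $C\subset W$ be a connected locally closed complex submanifold which is Zariski-dense. Then the Zariski closure in $P$ of a lift of $C$ to the leaf has dimension at least $\dim C+\dim G$.}

\begin{lemma}\label{AS} Let $C$ be as above and $B$ as in Lemma \ref{mono}. Assume that $b_{/B}$ is constant, and that $b(C)$ lies in an algebraic subvariety $\Gamma$ of $V_\C$. Then
\[ \dim W-\dim C\ \ge\ 2\dim B-\dim\Gamma. \]
\end{lemma}

\begin{proof} The algebraic map $\hat b:P\to V_\C$, $(w,\varphi)\mapsto\lambda-\varphi(v(w))$, equals $b$ on the leaf. The leaf is Zariski-dense, so $\hat b$ takes values in one coset of $V_{B,\C}$. The subgroup $V_{B,\C}\subset G(\C)$ acts on $P$ and translates the values of $\hat b$. Hence all fibres of $\hat b$ over this coset have dimension $\dim P-2\dim B$. The lift of $C$ lies in $\hat b^{-1}(\Gamma)$, so
\[ \dim C+\dim G\le\dim W+\dim G-2\dim B+\dim\Gamma.\qedhere \]
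\end{proof}

We shall apply these lemmas to a modification of the Zariski closure $W$ of an analytic submanifold $C$. This is harmless, since a non-empty open piece of $C$ lifts to the modification and remains Zariski-dense.

\subsection{The rank formula}

\begin{thm}\label{rank} Let $(A,y)$ be a pair on $Y$ such that $x$ generates $A$. Then
\[ \rk b=\min_{B\subset A}\big(2\dim B+\delta(y_{/B})\big), \]
where $B$ runs through the abelian subschemes of $A$.
\end{thm}

\begin{proof} The map $b_{/B}$ factors locally through the modular image of $y_{/B}$. This gives the inequality $\le$.

For the converse, choose a very general point $s\in Y$. We require that $db$ has maximal rank at $s$, and that, for each of the countably many $B$, the fibre through $s$ of the modular map of $y_{/B}$ has the generic dimension. Let $C$ be a small piece of the fibre of $b$ through $s$, so that $\dim C=\dim Y-\rk b$. Let $W$ be its Zariski closure. Since $s\in W$, a very general point $w$ of $W$ is very general in $Y$.

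Apply Lemma \ref{mono} to $W$. The resulting abelian subscheme agrees at $w$, hence everywhere, with the restriction of an abelian subscheme $B$ of $A$. Over $W$, a multiple of $x_{/B}$ lies in the fixed part of $A/B$, and it generates the fibre at $w$. So $A/B$ is constant over $W$.

Then $u$ is a morphism from $W$ to a fixed vector space. It is constant on $C$, hence on $W$. Thus the pair $(A/B,y_{/B})$ is constant over $W$, and
\[ \dim W\le\dim Y-\delta(y_{/B}). \]
Lemma \ref{AS}, with $\Gamma$ a point, gives $\dim W-\dim C\ge2\dim B$. Combining the two inequalities, we get $\rk b\ge2\dim B+\delta(y_{/B})$.
\end{proof}

For $Y=S^\natural$ we have $\delta(y_{/B})=\delta(\xi_{/B})+g-\dim B$. With Lemma \ref{dict}, we recover Gao's formula \cite{G} for a generating section:
\begin{equation}\label{gao} \rk\beta=2\min_B\big(\dim B+\delta(\xi_{/B})\big). \end{equation}

\begin{proof}[Proof of Theorem \ref{B}] Suppose that an irreducible component $Y$ of $\Sigma$ dominates $S$. On its smooth locus, $x$ generates $A$, and
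\[ \delta(y_{/B})\ge\delta(\xi_{/B})\ge2(g-\dim B) \]
for every $B$. Theorem \ref{rank} gives $\rk b|_Y=2g$, which is impossible. So the image of $\Sigma$ in $S$ is not Zariski-dense, and we conclude by Lemma \ref{dict}.
\end{proof}

\section{Counting torsion points in the vector extension.}

\subsection{Primitive pairs} We call a pair \emph{primitive} if $g\ge1$, $x$ generates $A$, and
\[ \delta(y)<2\dim B+\delta(y_{/B})\qquad\text{for all }B\ne0. \]
Theorem \ref{rank} then gives $\rk b=\delta(y)<2g$. Primitivity depends only on the modular image of the pair.

\begin{lemma}\label{prim} If $x$ generates $A$ and $\rk b<2g$, then some quotient $(A/B,y_{/B})$ is primitive. In particular, if $A$ is also geometrically simple, the pair itself is primitive.
\end{lemma}

\begin{proof} Take $B$ maximal among the subschemes which attain the minimum in Theorem \ref{rank}. We have $B\neq A$ because $\rk b<2g$.
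\end{proof}

\begin{prop}\label{count} Let $Y\subset\sX_g^\natural$ be a smooth irreducible locally closed subvariety whose tautological pair is primitive. There is a dense Zariski-open subset $Y^\circ\subset Y$ which, for every $\varepsilon>0$, contains $O_\varepsilon(N^\varepsilon)$ torsion points of order at most $N$.
\end{prop}

The proof occupies the rest of this section. We have $\rk b=\dim Y$ and $db$ is algebraic. So, shrinking $Y$, we may assume that \emph{$b$ is an immersion everywhere}.

\subsection{Definability} ``Definable'' refers to the o-minimal structure $\R_{\rm an,exp}$. Let
\[ \pi^\natural:\C^{2g}\times\fH_g\to\sX_g^\natural \]
be the uniformization, and let $\pi$ be its composite with the projection to $\sX_g$. The point $\pi(b,Z)$ has the usual coordinates $(b_1+b_2Z,Z)$. Put $\fF=(-1,2)^{2g}\times\mathfrak S$, where $\mathfrak S$ is a finite union of translates of an open Siegel set which surjects onto the moduli space. By Peterzil and Starchenko \cite{PS}, $\pi|_\fF$ is definable.

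The map $\pi^\natural|_\fF$ is definable too. To see this, consider the algebraic distribution $\ker db$ on $\sX_g^\natural$. At $\pi^\natural(b,Z)$ it projects to the subspace $\{(b_2\dot Z,\dot Z)\}$ of the tangent space of $\sX_g$, where $\dot Z$ runs through the symmetric matrices. This subspace determines $b_2$. Hence $\pi^\natural(r,Z)$ is the unique point above $\pi(r,Z)$ at which $\ker db$ projects onto the image of $\partial\pi/\partial Z$ at $(r,Z)$. This is a definable characterization.

Let $\tilde Y=(\pi^\natural)^{-1}(Y)$, on which $b$ is the first projection. The set $R=\tilde Y\cap\fF$ is definable. The fibres of $b:R\to\R^{2g}$ are discrete, hence finite.

\subsection{Linear subspaces} Let $\rho=(r,Z)\in R$. The immersion $b$ identifies a neighbourhood of $\rho$ in $\tilde Y$ with a closed complex submanifold $\sN_\rho$ of a small ball $D\subset\C^{2g}$ centred at $r$.

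\begin{lemma}\label{lin} Let $M\subset\sN_\rho\cap\R^{2g}$ be a connected semi-algebraic real-analytic submanifold of positive dimension containing $r$. There is a non-zero rational subspace $\Lambda\subset\R^{2g}$, which is a sub-Hodge structure at $\rho$, such that
\[ M\subset r+\Lambda\qquad\text{and}\qquad(r+\Lambda_\C)\cap D\subset\sN_\rho. \]
\end{lemma}

\begin{proof} By analytic continuation we may shrink $M$ around $r$. Then $M$ has a connected complexification $M_\C\subset\sN_\rho$, contained in an algebraic variety $\Gamma$ of the same dimension. Let $C\subset Y$ be the submanifold corresponding to $M_\C$, and let $W$ be its Zariski closure. Apply Lemma \ref{mono} to $W$. No proper analytic subset of $M_\C$ contains $M$, so we may work near a point of $M$ which lifts to the required modification of $W$.

At the points of $M$, the vector $u=b_{/B}-c$ is real and lies in $F$, so it is zero. Hence $u$ vanishes on $C$, and then on $W$. Thus $b$ maps $W$ locally into a coset of $V_{B,\C}$. By analytic continuation this coset contains $M_\C$, so it is $r+V_{B,\C}$, and $B\ne0$.

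Since $\dim\Gamma=\dim C$, Lemma \ref{AS} gives $\dim W\ge2\dim B$. As $b$ is an immersion, $\sN_\rho$ contains a non-empty open subset of $r+V_{B,\C}$. It therefore contains the connected set $(r+V_{B,\C})\cap D$.

Put $\Lambda=V_{B,\R}$. Its orthogonal projector for the polarization preserves $F$ on an open piece of $C$. This is a holomorphic condition, so it holds on all of $C$, and in particular at $\rho$.
\end{proof}

Call a non-zero linear subspace $\Lambda\subset\R^{2g}$ \emph{admissible at $\rho$} if $\sN_\rho$ contains a neighbourhood of $r$ in $r+\Lambda$.

\begin{lemma}\label{theta} There is a proper Zariski-closed subset $\Theta\subset Y$ containing $\pi^\natural(\rho)$ for every $\rho\in R$ at which some subspace is admissible.
\end{lemma}

\begin{proof} We use a familiar argument from unlikely intersections: a countable definable set is finite. A subspace $\Lambda$ is admissible at $\rho$ if and only if the image under $b$ of every neighbourhood of $\rho$ in $R$ contains a neighbourhood of $r$ in $r+\Lambda$. This condition is definable. By Lemma \ref{lin}, a maximal admissible subspace at $\rho$ is rational and is a sub-Hodge structure at $\rho$. So only finitely many subspaces occur as maximal admissible subspaces when $\rho$ runs through $R$. Moreover $R$, being definable, meets only finitely many connected components of $\tilde Y$.

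Fix one such subspace $\Lambda$ and one such component. It suffices to show that the points of this component where $\Lambda$ is both admissible and a sub-Hodge structure have non-dense image in $Y$.

Suppose first that $\Lambda$ is not the homology of an abelian subscheme. Then its orthogonal projector is a Hodge class only on a proper analytic subset of the component. The locus in $Y$ where some determination of a given rational class is a Hodge class is algebraic \cite[Cor.~1.3]{CDK}. Here it has measure zero, so it is a proper closed subset.

Suppose next that $\Lambda=V_{B,\R}$ for an abelian subscheme $B\neq0$. Admissibility implies that the image of $db$ contains $V_{B,\C}$, which is a Zariski-closed condition on $Y$. If it held everywhere, we would have $\rk b=2\dim B+\rk b_{/B}$. Theorem \ref{rank}, applied to $A/B$, would then give
\[ \rk b=2\dim B'+\delta(y_{/B'}) \]
for some $B'\supset B$. This contradicts primitivity.
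\end{proof}

\subsection{End of the proof of Proposition \ref{count}} Put $Y^\circ=Y\setminus\Theta$. By cell decomposition, $R$ is a finite union of definable sets $R_i$, each mapped homeomorphically by $b$ onto its image. A torsion point of $Y^\circ$ of order at most $N$ has a preimage $\rho=(r,Z)$ in some $R_i$, with $r\in[0,1)^{2g}$ rational of height at most $N$.

We claim that $r$ lies on no connected semi-algebraic subset of $b(R_i)$ of positive dimension. Otherwise there is a semi-algebraic arc in $b(R_i)$ starting at $r$, which is a real-analytic submanifold away from its endpoints. Lift it continuously to $R_i$. By Lemma \ref{lin}, some subspace is admissible at each interior point of the lift. These points map to $\Theta$, and so does their limit $\rho$. This is a contradiction.

By the Pila--Wilkie theorem \cite[Th.~1.8]{PW}, a definable set has $O_\varepsilon(N^\varepsilon)$ rational points of height at most $N$ outside its connected semi-algebraic subsets of positive dimension. The proposition follows. \qed

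\section{Multiplicities of torsion values.}

\subsection{Points of bounded height} We use two arithmetic results. Let $h_F$ denote the stable Faltings height.

\smallskip\noindent (a) \emph{Large Galois orbits} (R\'emond \cite[Prop.~2.9]{R}, going back to Masser and David). There are positive constants $c$ and $\kappa$, depending only on $g$, with the following property. If an abelian variety $A_0$ of dimension $g$ over a number field $k$ has a $k$-rational point of order $N$, then
\[ N\le c\,\big([k:\Q]\max(1,h_F(A_0))\big)^{\kappa}. \]

\smallskip\noindent (b) \emph{The height inequality} (Dimitrov, Gao and Habegger \cite[Th.~1.6 and B.1]{DGH}). Let $(A,\xi)$ be defined over $\Qb$, with $S$ quasi-projective and $\rk\beta=2\dim S$. Let $h$ be an ample Weil height on a projective closure of $S$, and let $\hat h$ be the fibrewise N\'eron--Tate height of a symmetric relatively ample line bundle. There are a constant $c$ and a dense open subset $U$ such that
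\[ h(s)\le c\,\big(1+\hat h(\xi(s))\big)\qquad\text{for all }s\in U(\Qb). \]

\begin{thm}\label{MM} Let $(A,y)$ be a pair on $Y$, defined over $\Qb$, such that $x$ generates $A$. Assume that there is a Zariski-dense set of points $s\in Y(\Qb)$ at which $y(s)$ is torsion and $h_F(A_s)$ is bounded. Then $\rk b=2g$.
\end{thm}

\begin{proof} Suppose that $\rk b<2g$. The Faltings height is additive in products, is bounded below in each dimension, and changes by a bounded amount under isogenies of bounded degree. So the hypotheses pass to modifications and to quotients of $A$. By Lemma \ref{prim} we may assume that the pair is primitive. Passing to a smooth open subset of its modular image, we may assume that $Y\subset\sX_g^\natural$.

Let $Y^\circ$ be as in Proposition \ref{count}. Let $\Theta'$ be the Zariski closure of the set of algebraic points of $Y\setminus Y^\circ$. It is a proper closed subset defined over $\Qb$. Choose a number field $K$ over which $\sX_g^\natural$, $Y$ and $\Theta'$ are defined.

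Consider a point of our dense set outside $\Theta'$, of order $N$. Its conjugates over $K$ are torsion points of order $N$ in $Y^\circ$. By (a) there are at least $c'N^{1/\kappa}$ of them, with $c'>0$ independent of the point. By Proposition \ref{count}, $N$ is bounded. Then $x$ is a torsion section, which contradicts the fact that it generates $A$.
\end{proof}

\subsection{The case $d=g$ over $\Qb$}\label{dg} Assume that $(A,\xi)$ is defined over $\Qb$ and that $\rk\beta=2g=2d$. Then $\xi$ generates $A$, since a section with a non-zero multiple in $B$ has Betti rank at most $2\dim B$.

Suppose that the critical torsion values are Zariski-dense. By Lemma \ref{dict}, those in $S[n]$ form a closed subset defined over $\Qb$. So the algebraic critical torsion values are Zariski-dense too. By (b), those in a suitable dense open subset have bounded height, so $h_F(A_s)$ is bounded on them.

Their lifts $\sigma(s)$ are torsion points of $A^\natural$, hence algebraic points of $S^\natural$, and they lie in $\Sigma$. Let $Y$ be an irreducible component of the Zariski closure of these lifts which dominates $S$. Theorem \ref{MM} gives $\rk b|_Y=2g$. This is impossible because $Y\subset\Sigma$.

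So there is a dense open subset, defined over $\Qb$, which contains no critical torsion value.

\subsection{Proof of Theorem \ref{A}} We first keep the assumption that $(A,\xi)$ is defined over $\Qb$, and put $m=d-g\geq0$. Choose a non-critical point $s_0\in S(\Qb)$ and \'etale coordinates at $s_0$, defined over $\Qb$. Some $m$ of them restrict to coordinates on the complex vector space $\ker d\beta(s_0)$.

Let $E$ be an elliptic curve over $\Qb$, viewed as a double cover of $\mathbb P^1$. After adding constants, our $m$ functions avoid the branch points at $s_0$. On an \'etale neighbourhood of $s_0$, which we rename $S$, they lift to a morphism $\eta:S\to E^m$. The Betti map of the section $(\xi,\eta)$ of $A\times E^m$ has injective differential at $s_0$. So its rank is $2d$, and $d$ is also the relative dimension of $A\times E^m$.

By \ref{dg} and (b), there is a dense open subset $U$, defined over $\Qb$, which contains no critical torsion value of $(\xi,\eta)$, and on which
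\[ h(s)\le c\,\big(1+\hat h(\xi(s))+\hat h(\eta(s))\big). \]
Let $C$ be an irreducible component of $U\cap S[n]$, so that $\dim C\ge m$. On the fibre of $\eta|_C$ over an algebraic point, the height $h$ is bounded, so this fibre is finite. Hence $\dim C=m$ and $\eta|_C$ is dominant.

Torsion points are Zariski-dense in $E^m$. Therefore the torsion values of $(\xi,\eta)$ are Zariski-dense in $C$. At these points the Betti map of $(\xi,\eta)$ is a submersion, hence so is $\beta$. By Lemma \ref{dict}, $S[n]$ is smooth at the generic point of $C$. Now $U\cap S[n]$ has pure codimension $g$ and is locally defined by $g$ equations, so it is Cohen--Macaulay. Being generically reduced, it is reduced.

For general $(A,\xi)$, write $S$ as the fibre of a smooth morphism $\mathcal S\to T$ of smooth irreducible $\Qb$-varieties, at a point $t\in T(\C)$ which is generic over $\Qb$, in such a way that $(A,\xi)$ extends to $\mathcal S$. The Betti map has rank $2g$ on $\mathcal S$, because it has rank $2g$ on the fibre. The case just treated gives an open subset $\mathcal U\subset\mathcal S$ defined over $\Qb$. The generic fibre of $\mathcal U\cap\mathcal S[n]\to T$ is reduced of pure codimension $g$. In characteristic $0$ it is geometrically reduced. So $U=\mathcal U_t$ has the required property.

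Finally, $\beta$ is a submersion at some point of $U$. Its image on $U$ thus contains a ball, which meets $\frac1n\Z^{2g}$ for all large $n$. \qed

\section{Simple abelian schemes.}

\subsection{Proof of Theorem \ref{C}} After shrinking $S$, the map $\mu_\xi$ is smooth onto a smooth variety. Critical points and torsion loci are pulled back from that variety. So we may assume that $S\subset\sX_g$ and $d=e$. Then $S^\natural\subset\sX_g^\natural$.

The section $\xi$ generates $A$, and \eqref{gao} gives $\rk\beta=2g$. The assertion on reducedness and the case $e=g$ of (2) follow from Theorem \ref{A}. Part (1) is Theorem \ref{B}.

\smallskip\noindent\emph{Proof of (3).} We show by noetherian induction that every closed subset $Y\subset\Sigma$ has $O_\varepsilon(N^\varepsilon)$ torsion points of order at most $N$ above some dense open subset of $S$. We may assume that $Y$ is irreducible and dominates $S$. By Lemma \ref{prim}, the pair on its smooth locus is primitive. Apply Proposition \ref{count} to this locus, and the induction hypothesis to $Y\setminus Y^\circ$. The case $Y=\Sigma$ gives (3).

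\smallskip\noindent\emph{End of the proof of (2).} The argument is of the kind used with Manin's kernel. Assume that the closure of $S$ is not defined over $\Qb$, and that the critical torsion values are Zariski-dense. Take an irreducible component of the closure of their lifts which dominates $S$, and let $Y$ be its smooth locus. Its pair is primitive, so $\dim Y<2g$. The closure of $Y$ is not defined over $\Qb$, since that of its projection is not.

Write $Y$ as the fibre of a smooth family $\mathcal Y\subset\sX_g^\natural\times T$ over $\Qb$, at a point $t\in T(\C)$ generic over $\Qb$, with $\mathcal Y$ and $T$ smooth and irreducible. The image of $\mathcal Y$ in $\sX_g^\natural$ is defined over $\Qb$ and contains $Y$, so its dimension exceeds $\dim Y$. Over $\mathcal Y$, the abelian scheme is geometrically simple and the section is not torsion, because this holds over $Y$. By Theorem \ref{rank},
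\begin{equation}\label{big} \rk b|_{\mathcal Y}>\dim Y. \end{equation}

Let $p\in Y$ be a torsion point. The section is torsion on the smallest $\Qb$-subvariety of $\mathcal Y$ containing $(p,t)$, so $b$ is locally constant on it. This subvariety dominates $T$, and $(p,t)$ is a generic point of it, so it is smooth over $T$ at $(p,t)$. Hence $\ker db$ surjects onto the tangent space of $T$, and $db$ has rank at most $\dim Y$ at $(p,t)$.

These points are Zariski-dense in $Y$, and no proper $\Qb$-subvariety of $\mathcal Y$ contains $Y$. Since $db$ is defined over $\Qb$, this contradicts \eqref{big}. \qed

\begin{rem}\label{gap} In the remaining case, $S\subset\sX_g$ is defined over $\Qb$ and $g<d<2g$. As in the proof of Theorem \ref{MM}, part (3) shows that an algebraic critical torsion value of order $N$, outside a fixed proper closed subset, has degree $O_\varepsilon(N^\varepsilon)$. By (a), its Faltings height is then at least a fixed positive power of $N$, for $N$ large. Conjecture \ref{conj} for simple $A$ would therefore follow from a bound $h_F(A_s)=O_\varepsilon(N^\varepsilon)$ at these points. We have not obtained one. Inequality (b) does not apply, because $\rk\beta<2\dim S$.
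\end{rem}

\subsection{An example: proof of Theorem \ref{D}} Choose $Z_0\in\fH_g$ such that the abelian variety $A_0$ with period matrix $Z_0$ has $\End A_0=\Z$ and is not isogenous to its complex conjugate. This excludes only countably many proper real-analytic subsets of $\fH_g$. Choose $r=(r_1,r_2)\in\R^{2g}\setminus\Q^{2g}$.

We have $d\le2g-1\le g(g+1)/2$ and $d-g+1\le g$. So there are linearly independent symmetric matrices $Q_1,\dots,Q_d$ such that the last columns of $Q_g,\dots,Q_d$ are linearly independent. Any $2$-jet of a submanifold is the jet of an algebraic subvariety. Hence there is a smooth irreducible $S\subset\sX_g$ of dimension $d$, through $\pi(r,Z_0)$, with a local parametrization
\begin{align*}
Z(t)&=Z_0+\textstyle\sum_{i=1}^d t_iQ_i+O(|t|^3),\\
L(t)&=r_1+r_2Z(t)+\Big(t_1,\dots,t_{g-1},\ \tfrac12\textstyle\sum_{i=g}^dt_i^2\Big)+O(|t|^3).
\end{align*}
Let $(A,\xi)$ be the tautological abelian scheme and section. Looking at $t=0$, we see that $A$ has $d$ moduli and geometric generic endomorphism ring $\Z$, and that $\xi$ is not torsion.

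\smallskip\noindent\emph{The critical locus near $t=0$.} Put $\nu=r_2+w$ in \eqref{coord}. At $(t,w)=0$, the matrix with rows $\partial_iL-\nu\,\partial_iZ$ consists of an identity block of size $g-1$, bordered by zeros. Taking the Schur complement of this block, we find that $\Sigma$ is locally defined by equations
\[ t_i-(wQ_i)_g+O\big(|t|^2+|w|^2\big)=0,\qquad i=g,\dots,d. \]
So $\Sigma$ is smooth of dimension $2g-1$ at the origin. By the choice of the last columns, its projection to $S$ is a submersion there. Thus the component $\Sigma_0$ through the origin dominates $S$.

On the image of $\sigma$ we have $w=\beta_2(t)-r_2$. At $t=0$,
\[ d\beta_1+d\beta_2\,Z_0=(dt_1,\dots,dt_{g-1},0), \]
so $dw$ depends only on $dt_1,\dots,dt_{g-1}$. By the implicit function theorem, the critical points near $0$ form a real-analytic manifold $R$ of dimension $2g-2>0$. Let $W\subset\Sigma_0$ be the Zariski closure of $\sigma(R)$. It suffices to prove that $W=\Sigma_0$.

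\smallskip\noindent\emph{Separation of variables.} As in \cite[\S5.2]{ACZ}, we treat holomorphic and antiholomorphic variables as independent. The complex conjugate variety $\overline W$ carries the conjugate pair $(A',y')$, with complex Betti map $b'(\bar p)=\overline{b(p)}$. The points $(\sigma(s),\overline{\sigma(s)})$, for $s\in R$, form a totally real manifold. Let $C\subset W\times\overline W$ be a small complexification of it, of complex dimension $2g-2$, and let $W_2$ be the Zariski closure of $C$. Since $b$ is real on $\sigma(R)$, we have $b=b'$ on $C$.

Apply Lemma \ref{mono} to the pair $(A\times A',(y,y'))$ on $W_2$. At the origin, the two factors are simple and not isogenous. So $B$ is one of $0$, $A$, $A'$ and $A\times A'$. Neither factor is isotrivial over $W_2$, because $Z$ is not constant on $R$. Neither section is torsion, because $r\notin\Q^{2g}$. The lemma therefore forces $B=A\times A'$.

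Now apply Lemma \ref{AS}, taking for $\Gamma$ the diagonal of $\C^{2g}\times\C^{2g}$. It gives
\[ 2\dim W\ \ge\ \dim W_2\ \ge\ (2g-2)+4g-2g\ =\ 4g-2. \]
Hence $\dim W=2g-1$ and $W=\Sigma_0$. So $R$ is Zariski-dense in $S$. \qed

\end{document}
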